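\documentclass{llncs}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{tikz}
\usetikzlibrary{arrows,automata}
\tikzset{>=latex}

\newcommand{\F}[1]{\ensuremath{\mathbf{F}_{#1}}}
\newcommand{\G}[1]{\ensuremath{\mathbf{G}_{#1}}}
\newcommand{\pr}{\mathbb P}
\newcommand{\post}{\mathit{post}}
\newcommand{\nin}{n_{\mathit{in}}}
\newcommand{\nout}{n_{\mathit{out}}}
\newcommand{\QED}{\hfill\ensuremath{\square}}

\begin{document}
\title{A Short Proof of the Small Model Theorems for Unbounded Fragments of Probabilistic CTL}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
K\v ret\'insk\'y and Rotar showed that several quantitative fragments of probabilistic computation-tree logic (PCTL) without step bounds have small models, and hence a decidable satisfiability problem. We give a short proof with the same bounds. Each run of a given model is compressed to a word of bounded length, and the prefix tree of the resulting random word is the small model.
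\end{abstract}

\section{Introduction}

Probabilistic CTL (PCTL) \cite{HJ} describes Markov chains by bounding the probabilities of temporal events. For instance, $\F{\geq 0.9}\G{=1}\mathit{ok}$ requires a chance of at least 90\% to reach a state from which $\mathit{ok}$ holds forever. The \emph{satisfiability problem} asks whether a formula holds in some Markov chain, and the \emph{finite satisfiability problem} whether it holds in a finite one. Both are undecidable, even if the future- and globally-operators (\F{}, \G{}) are the only temporal operators \cite{CK25}.

This paper concerns the decidable fragments found by K\v ret\'insk\'y and Rotar \cite{KR}. Their main result deals with formulae in which every \G{} has the constraint $=1$. If such a formula $\phi$ is satisfiable, then it has a finite model which is a tree with back edges, of height at most
\begin{itemize}
\item $|\phi|$, provided that $\phi$ has no disjunction (the fragment $\F q,\G1$), and
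\item $|\phi|^2$, provided that every \F{} inside a \G{} has the constraint $=1$ (the fragment $\F{q/1},\G1,\vee$).
\end{itemize}
Their proof rebuilds the unfolding of a model by a recursive procedure, which at each node selects new successors, rescales their probabilities, and prunes them using a result of \cite{BFKK}. Three inductions control the probabilities, the height, and the correctness. In the second fragment the output need not be a model, so a second construction repairs it, at the cost of two more inductions.

We compress each run on its own, to a word of bounded length over a finite alphabet. Any distribution on finitely many words is generated by a finite Markov chain, its prefix tree, and we show that this chain is already a model. There is no recursion on the model and no repair, and finiteness requires no pruning.

\textbf{Our contribution} has three parts:
\begin{itemize}
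\item We derive both height bounds from one construction (Theorem~\ref{thm:main}). The proof consists of a short argument for the circles at the leaves and one induction for the tree. It also covers a fragment larger than the union of the two above.
\item The argument for the circles yields the remaining size bounds of \cite{KR}, which concern formulae with a topmost \G{} (Theorem~\ref{thm:G}).
\item Decidability follows by linear programming, without the results of \cite{BFKK,BFS} used in \cite{KR} (Corollary~\ref{cor:dec}).
\end{itemize}

Several ingredients are known. The circles come from \cite{KR}, and so does the choice of the states worth keeping: first witnesses for the \F{}'s outside a \G{}, and last witnesses for those inside. For linear temporal logic, shortening a run to a lasso of witnesses is classical \cite{SC}. Generating a random word letter by letter with conditional probabilities is standard too, as in the passage from mixed to behavioural strategies \cite{Kuhn}. The new step is to make the whole selection on a single run and to read the model off its distribution.

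\subsection{Further related work}

For \emph{qualitative} PCTL, both satisfiability problems are EXPTIME-complete \cite{BFKK}. Operators with \emph{step bounds} are treated in \cite{CKat}, and models of a \emph{prescribed size} in \cite{BFS}.

Apart from \cite{KR}, the closest work is that of Chodil and Ku\v cera \cite{CK21}. They build models recursively from ``progress loops'' and prove termination with a progress measure. This reaches fragments that need cycles outside the bottom components, which ours do not. However, it starts from a finite model, so it does not address general satisfiability, and its size bound is doubly exponential.

\section{Preliminaries}

We mostly follow the notation of \cite{KR}. Atomic propositions range over a finite set $\mathcal A$.

\subsection{Markov chains}

\begin{definition}[Markov chain]
A \emph{Markov chain} $M=(S,P,s_0,L)$ consists of a countable state space $S$, a stochastic matrix $P:S\times S\to[0,1]$, an initial state $s_0$, and a labelling $L:S\to2^{\mathcal A}$.
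\end{definition}

\emph{Paths} and \emph{runs} are the finite and infinite sequences $\pi[0]\pi[1]\cdots$ of states in which every step has positive probability. We write $\post^*(s)$ for the set of states reachable from $s$, including $s$, and $\pr_s$ for the usual measure on the runs from $s$, with $\pr:=\pr_{s_0}$. The \emph{cylinder} of a path is the set of runs extending it. By the \emph{Markov property}, given the cylinder of a path that ends in $s$, the run from this point on is distributed according to $\pr_s$.

A \emph{bottom strongly connected component (BSCC)} is a nonempty set $T$ with $\post^*(t)=T$ for all $t\in T$. In a finite chain, almost every run enters a BSCC and visits all of its states \cite{BK}.

A \emph{circle} is a finite chain whose graph is a single cycle. A \emph{lasso tree} is a chain whose graph arises from a finite tree, rooted in the initial state, by replacing each leaf with a circle. Its \emph{height} is the largest number of steps on a path from the root that repeats no state. It is thus a tree with back edges of that height in the sense of \cite{KR}, the back edges being those that close the circles.

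\subsection{Probabilistic Computation Tree Logic}

\begin{definition}[PCTL(\F{},\G{})]
Formulae are generated by
\[
\Phi::=a\mid\neg a\mid\Phi\wedge\Phi\mid\Phi\vee\Phi\mid\F{\rhd q}\Phi\mid\G{\rhd q}\Phi
\]
with $a\in\mathcal A$, $\rhd\in\{\geq,>\}$, and $q\in[0,1]\cap\mathbb Q$. Literals and Boolean connectives have their usual meaning. We let $M,s\models\F{\rhd q}\psi$ (resp.\ $M,s\models\G{\rhd q}\psi$) iff the runs from $s$ on which some (resp.\ every) state satisfies $\psi$ have probability $\rhd\,q$. A \emph{model} of $\phi$ is a chain with $M,s_0\models\phi$, and $\phi$ is \emph{(finitely) satisfiable} if it has a (finite) model.
\end{definition}

The constraint $\geq1$ is written $=1$. A formula whose topmost constraint is $\geq0$ holds everywhere. We replace it by the constant \emph{true}, which we treat as a literal. Then no constraint is met by probability $0$, and a constraint that is met by some probability is met by $1$. The following facts are immediate.
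\begin{enumerate}[label=(P\arabic*),align=left]
\item\label{P1} $\G{=1}\psi$ holds in $s$ iff $\psi$ holds everywhere in $\post^*(s)$. In that case, $\G{=1}\psi$ also holds everywhere in $\post^*(s)$.
\item\label{P2} If $\F{\rhd q}\psi$ holds in $s$, then $\psi$ holds somewhere in $\post^*(s)$.
\item\label{P3} If $\F{=1}\psi$ holds in $s$ and $\psi$ does not, then $\F{=1}\psi$ holds in every successor of $s$.
\end{enumerate}

\begin{definition}[Subformulae]
The \emph{subformulae} of $\phi$ are the nodes of its syntax tree, whose leaves are literals. A subformula is \emph{inner} if it lies strictly below a \G{}-subformula, and the nearest such \G{}-subformula is its \emph{guard}. All other subformulae are \emph{outer}.
\end{definition}

Different occurrences of a formula thus count as different subformulae. Let $\nin$ and $\nout$ be the numbers of inner and outer subformulae, and let $|\phi|:=\nin+\nout$. This is at most the length of $\phi$.

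\section{Results}

Table~\ref{tab} lists the bounds. Section~\ref{ss:G} constructs the circles, and Section~\ref{ss:main} proves the main theorem. The routine passage from height to size and to decidability is carried out in the Appendix. The normal form that \cite{KR} offers as an alternative proof for one subfragment is neither used nor reproved.

\begin{table}
\centering
\begin{tabular}{l@{\qquad}l@{\qquad}l@{\qquad}l}
\hline
Fragment & Given model & Small model & Section\\
\hline
$\G q(\F q,\G q,\vee)$ & finite & size $\leq|\phi|$ & \ref{ss:G}\\
$\G1(\F q,\G1,\vee)$ & countable & size $\leq|\phi|$ & \ref{ss:G}\\
$\F q,\G1$ & countable & height $\leq|\phi|$ & \ref{ss:main}\\
$\F{q/1},\G1,\vee$ & countable & height $\leq|\phi|^2$ & \ref{ss:main}\\
\hline
\end{tabular}
\medskip
\caption{The small model theorems of \cite{KR}. The second row includes the disjunction-free fragment $\G1(\F q,\G1)$.}
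\label{tab}
\end{table}

\subsection{Satisfiability for \G{}-formulae}\label{ss:G}

We begin with the fragments for which one circle suffices.

\begin{definition}
A $\G q(\F q,\G q,\vee)$-formula is any formula $\G{\rhd q}\psi$. It is a $\G1(\F q,\G1,\vee)$-formula if every \G{} in it has the constraint $=1$.
\end{definition}

\begin{theorem}\label{thm:G}
If $\phi$ is a satisfiable $\G1(\F q,\G1,\vee)$-formula or a finitely satisfiable $\G q(\F q,\G q,\vee)$-formula, then some circle with at most $|\phi|$ states is a model of $\phi$.
\end{theorem}

The idea, taken from \cite[Sections 3.1--3.3]{KR}, is to move on until no further \G{}-formula can become true. Beyond this point the order of the states is irrelevant. Fix any formula $\phi$ and any chain $M$. A state $t$ is \emph{saturated} if, whenever a subformula $\G{\rhd q}\psi$ holds somewhere in $\post^*(t)$, its argument $\psi$ holds everywhere in $\post^*(t)$.

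\begin{lemma}\label{lem:sat}
If every \G{} in $\phi$ has the constraint $=1$, then every state can reach a saturated state.
\end{lemma}

\begin{proof}
Among the reachable states, choose $t$ satisfying the most \G{}-subformulae. By \ref{P1}, each state of $\post^*(t)$ satisfies these as well, and hence no others. So a subformula $\G{=1}\psi$ that holds somewhere in $\post^*(t)$ holds in $t$, and \ref{P1} applies.
\QED\end{proof}

\begin{lemma}\label{lem:circle}
For every saturated state $t$ there is a circle $C_t$ with at most $\nin+1$ states such that, for each inner subformula $\psi$,
\begin{enumerate}[label=(\alph*)]
\item if $\psi$ holds somewhere in $\post^*(t)$, then it holds somewhere in the chain $C_t$;
\item if $\psi$ holds everywhere in $\post^*(t)$, then it holds everywhere in the chain $C_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $t$ and, for each inner subformula that holds somewhere in $\post^*(t)$, one such state. Arrange these states in a circle $C_t$, keeping their labels. It suffices to show that $M,u\models\xi$ implies $C_t,u\models\xi$ for all inner $\xi$ and all $u$ on the circle. We use induction on $\xi$. Literals and Boolean connectives are clear. For $\xi=\F{\rhd q}\psi$, by \ref{P2} some chosen state satisfies $\psi$ in $M$. For $\xi=\G{\rhd q}\psi$, by saturation all of them do. By induction the same is true in $C_t$, where the only run from $u$ visits every state.
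\QED\end{proof}

\begin{proof}[of Theorem~\ref{thm:G}]
The case $\phi=\mathit{true}$ is trivial. Let $M$ be a model of $\phi=\G{\rhd q}\psi$. Since $\nin+1=|\phi|$, by Lemma~\ref{lem:circle}(b) we only need a saturated $t$ such that $\psi$ holds everywhere in $\post^*(t)$. For the first fragment, Lemma~\ref{lem:sat} and \ref{P1} provide it.

For the second, take $M$ finite. As almost every run visits a whole BSCC, a state satisfying a \G{}-formula can reach a BSCC in which its argument holds everywhere. Hence all states of BSCCs are saturated, and $\psi$ holds everywhere in some BSCC. Choose $t$ there.
\QED\end{proof}

\subsection{Satisfiability for $\F q,\G1$ and $\F{q/1},\G1,\vee$}\label{ss:main}

We treat the two fragments together, through a property they share.

\begin{definition}
An inner \F{}-subformula is \emph{conditional} if a disjunction lies between it and its guard in the syntax tree. A formula is \emph{tame} if all its \G{}-subformulae and all its conditional \F{}-subformulae have the constraint $=1$.
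\end{definition}

\begin{theorem}\label{thm:main}
A satisfiable tame formula $\phi$ with $m$ conditional subformulae has a model that is a lasso tree of height at most $(m+1)|\phi|$. In particular, height $|\phi|$ suffices for $\F q,\G1$, and height $|\phi|^2$ suffices for $\F{q/1},\G1,\vee$.
\end{theorem}

Intuitively, an outer subformula is needed at most once on a run, at a moment that can be recognized without looking ahead. At such a moment the Markov property applies, and forgetting details of the past only averages probabilities that all meet the same lower bound. The inner \F{}-formulae will be fulfilled on every branch, so for them the probabilities do not matter.

\subsubsection{Summary of a run.}
Let $M$ be a model of $\phi$. Fix for each state a path to a saturated state (Lemma~\ref{lem:sat}), and for each saturated $t$ a circle $C_t$ (Lemma~\ref{lem:circle}). We identify isomorphic circles. For a run $\pi$ from $s_0$, put $\tau_\phi:=0$ and, for each outer subformula $\psi$ with parent $\xi$,
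\[
\tau_\psi:=\min\{i\geq\tau_\xi\mid M,\pi[i]\models\psi\},\qquad\text{where }\min\emptyset=\infty .
\]
The finite values among these are the \emph{checkpoints} of $\pi$. Note that whether $\tau_\psi=i$ depends only on $\pi[0]\cdots\pi[i]$. We compress $\pi$ in three steps.
\begin{enumerate}
\item Stop $\pi$ at its last checkpoint and continue along the fixed path to a saturated state $t$. Call the resulting path $\rho$.
\item For each position $i$ of $\rho$, let $A_i$ consist of the outer $\psi$ with $\tau_\psi=i$ and of the inner $\psi$ such that both $\psi$ and its guard hold in $\rho[i]$. Every member of $A_i$ holds in $\rho[i]$.
\item Split $\rho$ into \emph{blocks}, starting a new block at each checkpoint. In each block, \emph{keep} the first position and, for each conditional $\F{=1}\psi$, the last position where $\psi$ holds, if there is one.
\end{enumerate}
If $0=i_0<\dots<i_k$ are the kept positions, the \emph{summary} of $\pi$ is the word
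\[
\sigma(\pi):=A_{i_0}A_{i_1}\cdots A_{i_k}\,C_t .
\]
It consists of at most $(m+1)\nout$ sets of subformulae and one circle with at most $\nin+1$ states, so there are finitely many summaries. They all begin with the same set $A_0$, which contains $\phi$. The map $\sigma$ is measurable, being a function of the times $\tau_\psi$ and of the prefix up to the last checkpoint.

\subsubsection{The prefix tree.}
For a nonempty word $w$, let $E_w$ be the event that $\sigma(\pi)$ begins with $w$. The words with $\pr(E_w)>0$ form a finite tree with root $A_0$, whose leaves are summaries. For an edge from $w$ to $wx$, put
\[
P'(w,wx):=\pr(E_{wx})/\pr(E_w).
\]
Replace each leaf by a copy of the circle in which it ends. Label every other word by the positive literals in its last letter. The probabilities leaving such a word $w$ sum to $1$, because the events $E_{wx}$ partition $E_w$. We obtain a lasso tree $M'$.

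Almost every $\pi$ determines a run of $M'$, its \emph{lasso}, which passes through the proper prefixes of $\sigma(\pi)$ and then goes round $C_t$. Products of the $P'$ telescope, so $w$ leads to a leaf $z$ below it with probability $\pr(E_z\mid E_w)$. In other words:
\begin{equation}\label{eq:law}
\parbox{0.84\textwidth}{A run of $M'$ from $w$ is distributed as the lasso of $\pi$ from $w$ onwards, where $\pi$ is drawn from $\pr(\,\cdot\mid E_w)$.}
\end{equation}

\begin{lemma}\label{lem:truth}
Let $w$ be a state of $M'$ outside the circles. If $\xi$ belongs to the last letter of $w$, then $M',w\models\xi$.
\end{lemma}

\begin{proof}
We use induction on $\xi$, for all $w$ at once. Consider any $\pi\in E_w$ that has a lasso. Let $\rho$ and $t$ be as above, and let $i$ be the kept position that gives the last letter of $w$. Thus $\xi\in A_i$ and $M,\rho[i]\models\xi$.

\emph{Literals.} All members of $A_i$ hold in $\rho[i]$, so $A_i$ does not contain both $a$ and $\neg a$. Hence the label of $w$ satisfies $\xi$.

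\emph{Conjunctions and disjunctions.} Each child $\psi$ of $\xi$ that holds in $\rho[i]$ belongs to $A_i$. Indeed, if $\xi$ is outer then $\tau_\psi=\tau_\xi=i$, and if $\xi$ is inner then $\psi$ has the same guard. The induction hypothesis gives the claim.

\emph{$\xi=\G{=1}\psi$.} The guard of $\psi$ is $\xi$. By \ref{P1}, $\psi\in A_j$ for all $j\geq i$, and $\psi$ holds everywhere in $\post^*(t)$. By induction and Lemma~\ref{lem:circle}(b), $\psi$ holds all along the lasso from $w$ onwards. Now apply \eqref{eq:law}.

\emph{$\xi=\F{\rhd q}\psi$ is inner.} The common guard of $\xi$ and $\psi$ holds in $\rho[i]$. By \ref{P1}, it holds at all later positions of $\rho$, and in particular in $t$. We claim that $\psi\in A_j$ for some kept $j\geq i$, or $\psi$ holds somewhere in $\post^*(t)$.
\begin{itemize}
\item Let $\xi$ be conditional, so that $\xi=\F{=1}\psi$. If $\psi$ holds at some position $\geq i$ of $\rho$, then the last such position $j$ in the same block is kept, and $\psi\in A_j$. Otherwise \ref{P3} carries $\xi$ along $\rho$ to $t$, and \ref{P2} applies.
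\item Let $\xi$ not be conditional. The argument of the guard holds in $t$, and the syntax tree leads from this argument to $\psi$ through conjunctions and \F{}'s only. By \ref{P2}, each formula on the way, including $\psi$, holds somewhere in $\post^*(t)$.
\end{itemize}
By induction or by Lemma~\ref{lem:circle}(a), the lasso from $w$ onwards therefore meets a state satisfying $\psi$. By \eqref{eq:law}, such a state is reached from $w$ with probability $1$.

\emph{$\xi=\F{\rhd q}\psi$ is outer.} Now $i=\tau_\xi$ is a checkpoint. Every run that begins with $\pi[0]\cdots\pi[i]$ also has $\tau_\xi=i$, the same sets $A_0,\dots,A_i$, and the same blocks before $i$. So it keeps the same positions up to $i$ and lies in $E_w$. Thus, up to a null set, $E_w$ is a countable disjoint union of cylinders of paths $\pi[0]\cdots\pi[\tau_\xi]$. Each of these paths ends in a state satisfying $\xi$. By the Markov property, the event $\tau_\psi<\infty$ has probability $\rhd\,q$ given any one of the cylinders. Averaging preserves both weak and strict lower bounds, so
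\[
\pr(\tau_\psi<\infty\mid E_w)\rhd q .
\]
If $j=\tau_\psi$ is finite, then $j\geq i$ is kept and $\psi\in A_j$. By induction, the lasso from $w$ onwards then meets a state satisfying $\psi$, and \eqref{eq:law} gives $M',w\models\xi$.
\QED\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Since $\phi\in A_0$, Lemma~\ref{lem:truth} shows that $M'$ is a model of $\phi$. Its height is at most $(m+1)\nout+\nin\leq(m+1)|\phi|$. An $\F q,\G1$-formula has no disjunction, so it is tame with $m=0$. In an $\F{q/1},\G1,\vee$-formula all inner \F{}'s have the constraint $=1$, so it is tame, and $m+1\leq|\phi|$.
\QED\end{proof}

\begin{example}\label{ex}
The left chain of Fig.~\ref{fig} is a model of
\[
\F{\geq1/2}\G{=1}a\ \wedge\ \G{=1}(b\vee\F{=1}\neg a).
\]
A run $s_0^k s_1^\ell s_2^\omega$ has the checkpoints $0$ and $k+\ell$. We keep these two positions and the last visit to $s_1$, which fulfils $\F{=1}\neg a$. Every other run has only the checkpoint $0$. We stop it there, continue to the saturated state $s_3$, and keep both positions. This gives two summaries, each of probability $1/2$. Their first two letters agree, so the prefix tree is the chain on the right.
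\end{example}

\begin{figure}
\centering
\begin{tikzpicture}[auto,font=\small]
\node (s0) at (0,0) {$s_0\colon\{a\}$};
\node (s1) at (-1.1,-1.4) {$s_1\colon\emptyset$};
\node (s2) at (-1.1,-2.8) {$s_2\colon\{a,b\}$};
\node (s3) at (1.1,-1.4) {$s_3\colon\emptyset$};
\path[->] (s0) edge[loop above] (s0) edge (s1) edge (s3)
(s1) edge[loop left] (s1) edge (s2)
(s2) edge[loop below] (s2)
(s3) edge[loop below] (s3);
\node (r) at (5.5,0.3) {$\{a\}$};
\node (u) at (5.5,-0.7) {$\emptyset$};
\node (v) at (4.6,-1.75) {$\{a,b\}$};
\node (c) at (4.6,-2.8) {$\{a,b\}$};
\node (d) at (6.4,-1.75) {$\emptyset$};
\path[->] (r) edge (u) (u) edge (v) edge (d) (v) edge (c)
(c) edge[loop below] (c)
(d) edge[loop below] (d);
\end{tikzpicture}
\caption{The chains $M$ and $M'$ of Example~\ref{ex}. Edges leaving the same state are equally likely.}
\label{fig}
\end{figure}

The two theorems have the following consequence, proved in Appendix~\ref{app}.

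\begin{corollary}\label{cor:dec}
The model in Theorem~\ref{thm:main} can be chosen with at most $|\phi|$ successors per state, and so with at most $(|\phi|+1)^{(m+1)|\phi|}$ states. For tame formulae and for $\G1(\F q,\G1,\vee)$, satisfiability and finite satisfiability coincide and are decidable. For $\G q(\F q,\G q,\vee)$, finite satisfiability is decidable. For every positive instance, a model with rational probabilities can be computed.
\end{corollary}

\section{Discussion, Conclusion, and Future Work}

We have obtained all size and height bounds of \cite{KR} from a circle and a prefix tree. The quantitative reasoning comes down to one application of the Markov property. Choosing last witnesses does require looking ahead, but only to the end of a block. It is therefore harmless at the checkpoints, which are the only places where outer formulae are evaluated.

The restriction on conditional \F{}-subformulae is used once, when \ref{P3} carries an unfulfilled formula along a path. It cannot simply be dropped. The formula
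\[
\G{=1}\bigl(\F{=1}(a\wedge\F{>0}\neg a)\vee a\bigr)\wedge\F{=1}\G{=1}a\wedge\neg a
\]
violates it in a single place and is satisfiable, but its finite models need a cycle outside the BSCCs \cite[Section 3.6]{KR}. Our argument thus does not settle the whole fragment $\F q,\G1,\vee$. A natural next step is to allow the loops of \cite{CK21} as letters of a summary, and to ask whether the results of that paper then extend to general satisfiability.

\appendix

\section{Proof of Corollary~\ref{cor:dec}}\label{app}

\paragraph{Size.}
Bounding the branching of PCTL models goes back to \cite{BFKK}. As in \cite{CK21}, we use Carath\'eodory's theorem: a convex combination of finitely many points of $\mathbb R^d$ is a convex combination of at most $d+1$ of them.

Take a lasso tree satisfying $\phi$, and let $d<|\phi|$ be the number of temporal subformulae. For a state $u$, let $x(u)\in[0,1]^d$ list the probabilities that these subformulae compare with their constraints in $u$. Put $y(v):=\sum_u P(v,u)\,x(u)$. The entry of $x(v)$ for $\F{\rhd q}\psi$ is $1$ if $\psi$ holds in $v$, and otherwise that of $y(v)$. The entry for $\G{\rhd q}\psi$ is that of $y(v)$ if $\psi$ holds in $v$, and otherwise $0$. By induction on subformulae, $L(v)$ and $y(v)$ therefore determine $x(v)$ and the set of subformulae true in $v$.

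Suppose that $v$ has more than $d+1$ successors. By Carath\'eodory's theorem, we can redistribute its outgoing probability among at most $d+1$ of them so that $\sum_u P(v,u)\,x(u)$ is unchanged. States that cannot reach $v$, which include its successors, are unaffected. So the vector $x$ and the true subformulae stay the same in $v$ and then, going upwards, in each of its ancestors. Delete the unreachable states and repeat. In the end every state has at most $|\phi|$ successors. If the height is at most $h$, there are at most $\sum_{i=0}^h|\phi|^i\leq(|\phi|+1)^h$ states.

\paragraph{Decidability.}
The models of Theorems~\ref{thm:G} and~\ref{thm:main} are finite, which gives the coincidence of the two problems. It remains to decide whether $\phi$ holds in a lasso tree within a given size bound.

Enumerate the labelled graphs of such trees, together with all ways of \emph{marking} their states with sets of subformulae. Require that the root is marked with $\phi$, that marked literals agree with the labels, and that a state marked with a conjunction (disjunction) is marked with both (at least one) of its children.

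The graph has finitely many runs $r$ from the root, one for each circle. Give them unknown weights $p_r>0$ with sum $1$, and let $p(v)$ be the total weight of the runs through $v$. If $v$ is marked with $\F{\rhd q}\psi$ (resp.\ $\G{\rhd q}\psi$), let $R$ be the set of runs through $v$ on which, from the first visit to $v$ onwards, some (resp.\ every) state is marked with $\psi$. Require
\[
\sum_{r\in R}p_r\ \rhd\ q\cdot p(v).
\]
A model with this graph gives a solution, by marking each state with its true subformulae and weighting each run by its probability. Conversely, given a solution, put $P(v,u):=p(u)/p(v)$ on every edge. From $v$, the remainder of a run $r$ through $v$ then has probability $p_r/p(v)$. By induction on subformulae, every state satisfies its marks, so the chain is a model of $\phi$.

Each system consists of finitely many weak and strict linear inequalities with rational coefficients. Linear programming decides whether it is solvable and, if so, finds a rational solution.
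\QED

\end{document}
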